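\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bC}{\bm{C}}
\newcommand{\bD}{\bm{D}}\newcommand{\bF}{\bm{F}}\newcommand{\bG}{\bm{G}}
\newcommand{\bH}{\bm{H}}\newcommand{\bI}{\bm{I}}\newcommand{\bJ}{\bm{J}}
\newcommand{\bK}{\bm{K}}\newcommand{\bM}{\bm{M}}\newcommand{\bO}{\bm{O}}
\newcommand{\bP}{\bm{P}}\newcommand{\bQ}{\bm{Q}}\newcommand{\bR}{\bm{R}}
\newcommand{\bS}{\bm{S}}\newcommand{\bT}{\bm{T}}\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}\newcommand{\bW}{\bm{W}}\newcommand{\bX}{\bm{X}}
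\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}
\newcommand{\bd}{\bm{d}}\newcommand{\bp}{\bm{p}}\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}\newcommand{\bxi}{\bm{\xi}}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\bXi}{\bm{\Xi}}\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\bLambda}{\bm{\Lambda}}\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bOmega}{\bm{\Omega}}
\newcommand{\bPc}{\bm{\mathcal{P}}}\newcommand{\bKc}{\bm{\mathcal{K}}}
\newcommand{\bHc}{\bm{\mathcal{H}}}\newcommand{\bTc}{\bm{\mathcal{T}}}
\newcommand{\hbY}{\hat{\bY}}\newcommand{\hbG}{\hat{\bG}}
\newcommand{\hbu}{\hat{\bu}}\newcommand{\hbv}{\hat{\bv}}
\newcommand{\hsigma}{\hat{\sigma}}
\newcommand{\Edge}{\mathsf{z}}
\newcommand{\BBP}{\sigma^{*}_{\gamma,\beta}}
\newcommand{\Yf}{\mathcal{Y}_{\gamma,\beta}}
\newcommand{\Uf}{\mathcal{U}_{\gamma,\beta}}
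\newcommand{\Vf}{\mathcal{V}_{\gamma,\beta}}

\title{A Short Proof of the Phase Transition for the Randomized SVD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The randomized singular value decomposition (R-SVD) approximates the leading
principal components of a matrix by projecting it onto the range of a random
sketch. Romanov (2023) determined how it behaves on a low-rank signal in Gaussian
noise: he found the bulk of the singular values, the threshold at which outliers
appear, their locations, and the overlaps of the singular vectors with the signal.

We give a short proof of these results under the same assumptions. The signal is
absorbed into a covariance matrix, and the covariance into the sketch. This leaves
a positive semidefinite perturbation of a Wishart matrix, with one direction per
spike, governed by a single quadratic form that symmetry determines. From random
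matrix theory we need only the Marchenko--Pastur law with its edges, and
concentration on the sphere.

The proof gives the overlaps in closed form. It also settles both conjectures of
Romanov's paper: undetectable spikes have vanishing overlaps, and the optimal
singular value shrinker has the form he predicted.
\end{abstract}

\section{Introduction}

The randomized SVD (R-SVD) \cite{HMT} is a standard way to compute a few principal
components of a matrix $\bY\in\RR^{n\times m}$ that is too large to decompose
exactly. One draws a sketching matrix $\bOmega\in\RR^{d\times m}$, forms the
orthogonal projection $\bPc$ onto the range of $\bY\bOmega^\T$, and returns the SVD
of $\hbY=\bPc\bY$. When $\bY$ is a noisy measurement of a low-rank signal, one would
like to know how much of the signal survives.

Romanov \cite{Rom} answered this question for a signal of fixed rank $r$ in Gaussian
noise, with $n,m,d$ growing proportionally. His main result has three parts.
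\begin{itemize}
\item The squared singular values of $\hbY$ follow a Marchenko--Pastur law.
\item A spike creates an outlier exactly when it exceeds an explicit threshold, and
the outlier converges to an explicit limit.
\item The singular vectors of an outlier make asymptotically deterministic angles
with those of the signal.
\end{itemize}
This is the counterpart for the R-SVD of the Baik--Ben Arous--P\'ech\'e transition
\cite{BBP,Paul,BGN12}. The purpose of the present paper is to prove all three parts
by a simpler argument.

\subsection{The merits of a multiplicative model}

The difficulty is that $\bPc$ depends on both the signal and the noise. In
\cite{Rom} it is expanded around the projection built from the noise alone. This
exhibits $\hbY$ as a perturbation of rank $3r$, along directions that depend on the
noise. Nine limiting quadratic forms are then computed, using two entrywise
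resolvent estimates, and a $6$-by-$6$ determinant is factored by computer algebra.

We avoid expanding the projection. After a random rotation from the left, $\bY$ is
close to $\bG\bSigma^{1/2}$, where $\bG$ is pure noise and $\bSigma-\bI$ is positive
semidefinite of rank $r$. Since
\[
(\bG\bSigma^{1/2})\,\bOmega^\T=\bG\,(\bOmega\bSigma^{1/2})^\T ,
\]
\emph{sketching the data with $\bOmega$ amounts to sketching pure noise with
$\bOmega\bSigma^{1/2}$}. Hence $\hbY$ is close to $\hbG\bSigma^{1/2}$, where $\hbG$
is the output of an R-SVD applied to pure noise, and
\[
\hbY\hbY^\T\approx\hbG\hbG^\T+\hbG(\bSigma-\bI)\hbG^\T .
\]
On its range the first term is a Wishart matrix. The second is positive
semidefinite of rank $r$. We shall see that the outliers of the sum obey the usual
formulas for a spiked Wigner matrix, once each spike $\sigma$ is replaced by an
explicit \emph{effective spike} $\theta(\sigma)$.

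\subsection{Main contributions and paper structure}

Our main contribution is the proof, given in full in Section~\ref{sec:proofs}, of
Theorems~1--3 of \cite{Rom}. It covers every fixed rank and every sketch allowed
there, with almost sure convergence. It invokes no result of \cite{Rom} and no
theorem about spiked matrices.

Section~\ref{sec:setup} describes the model and the two classical facts that we use.
Section~\ref{sec:main} states the theorems. The third is stronger than its original,
as it has closed-form limits and contains \cite[Conjecture~1]{Rom}.
Section~\ref{sec:discussion} examines the formulas for very large and very small
sketches, and Section~\ref{sec:shrinkage} deduces \cite[Conjecture~2]{Rom}. In
\cite{Rom} the overlaps are described implicitly, through a linear system.
Appendix~\ref{app:system} checks that our formulas agree with that description; it
is not used anywhere else.

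\subsection{Related works: sketching and spiked matrices}

The closest work is \cite{Rom}, which contains the only earlier proof of these
theorems that we know of. We reuse one of its ideas: the R-SVD of pure noise has the
singular values of a $d$-by-$(n+m-d)$ Gaussian matrix. We rederive this in
\eqref{eq:wishart}, and our proof of the bulk law is essentially Romanov's. The
simplification concerns the outliers and their singular vectors.

Several general devices are also borrowed. Shabalin and Nobel \cite{SN} analyzed the
full SVD of a signal plus noise matrix by passing to the spiked covariance model of
Johnstone \cite{Joh}. Reducing a finite-rank perturbation to a small matrix of
resolvent entries is the method of Benaych-Georges and Nadakuditi
\cite{BGN11,BGN12}. Huang \cite{Huang} locates outliers by counting the eigenvalues
of that matrix, and Noiry \cite{Noiry} reads overlaps off the atoms of a spectral
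measure; we do both. What we add is the transfer of the covariance to the sketch
(Lemma~\ref{lem:reduction}) and the symmetry argument that it makes possible
(Lemma~\ref{lem:form}).

Other sharp analyses of sketching concern different algorithms or different
quantities. Sketched PCA under the spiked model is treated in \cite{YLDW}, the
approximation error of the R-SVD in \cite{AGH,EW}, and the largest principal angle
of a Gaussian range finder in \cite{WT}.

\section{Problem Setup and Assumptions}\label{sec:setup}

We keep the model and normalization of \cite{Rom}. A matrix of any shape is called a
\emph{noise matrix} if its entries are i.i.d.\ $\mathcal N(0,1/\sqrt{nm})$. The data
is
\[
\bY=\bX+\bZ\in\RR^{n\times m},\qquad
\bX=\sum_{i=1}^r\sigma_i\bu_i\bv_i^\T=\bU\bLambda\bV^\T ,
\]
where $\bZ$ is a noise matrix, $\bU$ and $\bV$ have orthonormal columns, and
$\bLambda=\diag(\sigma_1,\dots,\sigma_r)$. The rank $r$ and the spikes
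$\sigma_1>\dots>\sigma_r>0$ are fixed. With $d$ the sketching dimension, we let
$n\to\infty$ so that
\[
m/n\to\gamma\in(0,\infty),\qquad d/m\to\beta\in(0,1],\qquad\beta\gamma<1 .
\]
The dimensions $n$, $m$, $d$ and $n+m-d$, divided by $\sqrt{nm}$, tend respectively
to
\begin{equation}\label{eq:abce}
a=\gamma^{-1/2},\qquad b=\gamma^{1/2},\qquad c=\beta\gamma^{1/2},\qquad e=a+b-c .
\end{equation}
Note that $ab=1$, $\beta=ac$, $\beta b=c$ and $0<c<a\le e$.

All limits of random quantities are almost sure. We write $\bA\simeq\bB$ if
$\|\bA-\bB\|\to0$ in operator norm, and call $\bA$ \emph{bounded} if
$\limsup_n\|\bA\|<\infty$ almost surely.

\subsection{Known results on Gaussian matrices}

\begin{fact}[Marchenko--Pastur law and its edges {\cite[Chapters 3 and 5]{BS}}]
\label{fact:MP}
Let $\bT$ be a $d$-by-$N$ noise matrix with $N/\sqrt{nm}\to\ell>c$. The empirical
eigenvalue distribution of $\bT\bT^\T$ converges weakly to the Marchenko--Pastur law
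with shape $c/\ell$ and scale $\ell$, whose density is
\[
\frac{\sqrt{4c\ell-(\lambda-c-\ell)^2}}{2\pi c\lambda},\qquad
(\sqrt\ell-\sqrt c)^2\le\lambda\le(\sqrt\ell+\sqrt c)^2 .
\]
The smallest eigenvalue tends to the lower edge. For each fixed $j$, the $j$-th
largest tends to the upper edge.
\end{fact}

Call a random vector $\bw$, or a random symmetric matrix $\bK$, \emph{invariant} if
it has the same law as $\bO\bw$, respectively $\bO\bK\bO^\T$, for every fixed
orthogonal $\bO$.

\begin{fact}[Concentration on the sphere]\label{fact:sphere}
Let $k$ be of order $n$, let $\bK$ be a bounded symmetric $k$-by-$k$ matrix, and let
$\bx,\by\in\RR^k$ be bounded and deterministic.
\begin{enumerate}
\item[(i)] If $\bw$ is bounded, invariant and independent of $\bK$, then
$\bw^\T\bK\bw\simeq\|\bw\|^2k^{-1}\tr\bK$. In particular (take $\bK=\bx\bx^\T$),
$\langle\bx,\bw\rangle\to0$.
\item[(ii)] If $\bK$ is invariant, then
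$\bx^\T\bK\by\simeq\langle\bx,\by\rangle k^{-1}\tr\bK$ and
$\max_l|K_{ll}-k^{-1}\tr\bK|\to0$.
\end{enumerate}
\end{fact}

Indeed, for fixed $\bK$ and $\bw$ uniform on the unit sphere, the event
$|\bw^\T\bK\bw-k^{-1}\tr\bK|>\delta\|\bK\|$ has probability at most
$2\exp(-c_0k\delta^2)$, with $c_0>0$ an absolute constant
\cite[Theorem~5.1.4]{Ver}. Polarization, a union bound and the Borel--Cantelli lemma
give (i) and (ii). The deviation probabilities in Fact~\ref{fact:MP} are also
summable \cite{DS,GZ}, so both facts hold however the matrices for different $n$ are
coupled.

\subsection{The randomized SVD algorithm}

Let $\bOmega\in\RR^{d\times m}$ have rank $d$, and let $\bPc$ be the orthogonal
projection onto the range of $\bY\bOmega^\T$. The R-SVD outputs the singular value
decomposition
\[
\hbY=\bPc\bY=\sum_{j=1}^d\hsigma_j\hbu_j\hbv_j^\T,\qquad
\hsigma_1\ge\dots\ge\hsigma_d .
\]

\paragraph*{The sketching matrix.}
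Only the row space of $\bOmega$ matters, so we take its rows to be orthonormal. The
incoherence assumption of \cite{Rom} then reads
\begin{equation}\label{eq:incoherence}
\bC:=\bV^\T\bOmega^\T\bOmega\bV\longrightarrow\beta\bI_r .
\end{equation}
The signal and the sketch are independent of $\bZ$. We condition on them and treat
them as deterministic.

\section{Main Results}\label{sec:main}

Put $\omega=\sqrt{ce}$. Let $\mu$ be the law in Fact~\ref{fact:MP} with $\ell=e$. It
has shape $c/e=\gamma\beta/(1+\gamma-\gamma\beta)$, scale
$e=\gamma^{-1/2}+(1-\beta)\gamma^{1/2}$, and edges
\[
\Edge^\pm=c+e\pm2\omega
=\gamma^{-1/2}+\gamma^{1/2}\pm2\sqrt{\beta(1+\gamma-\gamma\beta)} .
\]

\begin{theorem}[The bulk]\label{thm:bulk}
The empirical distribution of $\hsigma_{r+1}^2,\dots,\hsigma_d^2$ converges weakly
to $\mu$, almost surely.
\end{theorem}

The outliers are described by two functions,
\begin{equation}\label{eq:theta}
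\theta(\sigma)=\frac{c\sigma^2}{1+c\sigma^2}\,(e+\sigma^2),\qquad
\zeta(t)=c+e+t+\frac{\omega^2}{t}=\frac{(t+c)(t+e)}{t}.
\end{equation}
The effective spike $\theta$ is an increasing bijection of $(0,\infty)$, and $\zeta$
is an increasing bijection from $[\omega,\infty)$ to $[\Edge^+,\infty)$. Define the
detection threshold and the spike-forward map by
\[
\theta(\BBP)=\omega,\qquad
\Yf(\sigma)=\sqrt{\zeta(\theta(\sigma))}\quad\text{for }\sigma>\BBP .
\]

\begin{theorem}[The outliers]\label{thm:outliers}
For each fixed $j\ge1$, almost surely,
\[
\hsigma_j^2\longrightarrow
\begin{cases}
\Yf^2(\sigma_j)&\text{if $j\le r$ and $\sigma_j>\BBP$},\\
\Edge^+&\text{otherwise}.
\end{cases}
\]
\end{theorem}

To make these quantities explicit, write $s=\sigma^2$. The equation $\theta=\omega$
is $s^2+(e-\omega)s=\omega/c$, and
\begin{equation}\label{eq:factors}
\theta+c=\frac{c(s+a)(s+b)}{1+cs},\qquad\theta+e=\frac{cs^2+2ces+e}{1+cs}.
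\end{equation}
Therefore
\[
(\BBP)^2=\sqrt{\Big(\frac{e-\omega}2\Big)^2+\sqrt{\frac ec}}-\frac{e-\omega}2,
\qquad
\Yf^2(\sigma)=\frac{(s+a)(s+b)(cs^2+2ces+e)}{s(e+s)(1+cs)} .
\]
Substituting \eqref{eq:abce} gives the formulas of \cite{Rom}.

For $\sigma>\BBP$ and $\theta=\theta(\sigma)$, define
\begin{equation}\label{eq:overlaps}
\Uf(\sigma)=\sqrt{\frac{\theta-\omega^2/\theta}{a+\sigma^2}},\qquad
\Vf(\sigma)=\sqrt{\frac{(a+\sigma^2)(\theta-\omega^2/\theta)}{\sigma^2\,\zeta(\theta)}} .
\end{equation}

\begin{theorem}[The angles]\label{thm:angles}
Fix $1\le i\le r$ and $j\ge1$. If $j=i$ and $\sigma_i>\BBP$, then almost surely
\begin{gather*}
|\langle\bu_i,\hbu_i\rangle|\to\Uf(\sigma_i),\qquad
|\langle\bv_i,\hbv_i\rangle|\to\Vf(\sigma_i),\\
\langle\bu_i,\hbu_i\rangle\langle\bv_i,\hbv_i\rangle\to\Uf(\sigma_i)\Vf(\sigma_i).
\end{gather*}
In every other case, $\langle\bu_i,\hbu_j\rangle\to0$ and
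$\langle\bv_i,\hbv_j\rangle\to0$ almost surely.
\end{theorem}

The case $\sigma_i\le\BBP$ proves \cite[Conjecture~1]{Rom}. Both functions in
\eqref{eq:overlaps} vanish as $\sigma\downarrow\BBP$, which recovers
\cite[Proposition~2]{Rom}.

Theorem~3 of \cite{Rom} expresses the overlaps through $6$-by-$6$ matrices
$\bKc(y)$, $\bHc$ and $\bTc(y)$. Appendix~\ref{app:system} recalls them and verifies
that the two statements give the same numbers:

\begin{proposition}\label{prop:system}
Let $\sigma>\BBP$ and $y=\Yf(\sigma)$. The kernel of $\bKc(y)-\sigma^{-1}\bHc$ is a
line. It is spanned by a vector $\bd$ with $\bd^\T\bTc(y)\bd=1$,
$|d_1|/\sigma=\Vf(\sigma)$ and $|d_4|/\sigma=\Uf(\sigma)$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

For $\beta=1$ we have $c=b$, $e=a$, $\omega=1$ and $\theta(\sigma)=\sigma^2$. The
threshold is then $1$, the squared outlier tends to $a+b+\sigma^2+\sigma^{-2}$, and
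the squared overlaps tend to $(\sigma^4-1)/(\sigma^4+a\sigma^2)$ and
$(\sigma^4-1)/(\sigma^4+b\sigma^2)$. These are the known limits for the full SVD
\cite{BGN12}.

For small $\beta$, Romanov observed numerically that the left singular vectors
become accurate at the scale $\sigma\asymp\beta^{-1/2}$, and the right ones already
at $\sigma\asymp\beta^{-1/4}$. He asked for the limiting profiles
\cite[Section~4]{Rom}. They follow by substitution in \eqref{eq:overlaps}: for every
$\alpha>0$,
\[
\lim_{\beta\to0}\Uf^2(\alpha\beta^{-1/2})
=\frac{\sqrt\gamma\,\alpha^2}{1+\sqrt\gamma\,\alpha^2},\qquad
\lim_{\beta\to0}\Vf^2(\alpha\beta^{-1/4})
=\frac{\gamma\alpha^4}{1+\gamma+\gamma\alpha^4}.
\]

\section{Optimal Shrinkage in Closed Form}\label{sec:shrinkage}

Suppose $\bX$ is estimated by $\sum_{j\le k}w_j\hbu_j\hbv_j^\T$, with $k$ fixed. The
Frobenius loss is smallest for $w_j=\hbu_j^\T\bX\hbv_j$. By
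Theorem~\ref{thm:angles}, this weight tends to $\sigma_j\Uf(\sigma_j)\Vf(\sigma_j)$
for an outlier and to zero otherwise. The following expression for it, in terms of
the observed singular value, is \cite[Conjecture~2]{Rom}.

\begin{corollary}
If $\sigma>\BBP$ and $y=\Yf(\sigma)$, then
\[
\sigma\,\Uf(\sigma)\Vf(\sigma)=\frac1y\sqrt{(y^2-\Edge^+)(y^2-\Edge^-)} .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:overlaps} the left side is $(\theta-\omega^2/\theta)/y$, and by
\eqref{eq:theta} we have $y^2-\Edge^\pm=(\theta\mp\omega)^2/\theta$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\paragraph*{Notation.}
Eigenvalues $\lambda_j(\cdot)$ are listed in decreasing order. Put
$\theta_i=\theta(\sigma_i)$, so that $\theta_1>\dots>\theta_r$. Let
$t_j=\max(\theta_j,\omega)$ for $j\le r$, and $t_j=\omega$ for $j>r$.
Theorem~\ref{thm:outliers} then says that $\hsigma_j^2\to\zeta(t_j)$. Throughout
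this section, $t$ ranges over the rationals in
$(\omega,\infty)\setminus\{\theta_1,\dots,\theta_r\}$, and $z=\zeta(t)$. As this set
is countable, our limits hold for all such $t$ on one event of probability one.

\medskip
We first pass to a multiplicative model. Let $\bXi=[\bxi_1\ \cdots\ \bxi_r]$ be
$\sqrt b$ times an $n$-by-$r$ noise matrix independent of $\bZ$. Then
$\bXi^\T\bXi\to\bI_r$. Choose an orthogonal $\bO$, as a function of $\bXi$, with
$\bO\bU=\bXi(\bXi^\T\bXi)^{-1/2}$. Replacing $(\bU,\bZ)$ by $(\bO\bU,\bO\bZ)$ turns
$\hbY$ into $\bO\hbY$, so it changes no singular value and no overlap. Moreover,
$\bO\bZ$ is again a noise matrix independent of $\bXi$. We may therefore assume that
\[
\bU\simeq\bXi,\qquad\text{and hence}\qquad
\bY\simeq\bY':=\bXi\bLambda\bV^\T+\bZ .
\]
The rows of $\bY'$ are i.i.d.\ $\mathcal N(\bm 0,\bSigma/\sqrt{nm})$, where
\[
\bSigma=\bI+\bV\bD\bV^\T,\qquad\bD=b\bLambda^2 .
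\]
Thus $\bY'=\bG\bSigma^{1/2}$ for a noise matrix $\bG$.

Next we move $\bSigma$ into the sketch. The deterministic matrix
\[
\bS_1=\bSigma^{1/2}\bOmega^\T(\bOmega\bSigma\bOmega^\T)^{-1/2}\in\RR^{m\times d}
\]
has orthonormal columns. Complete it to an orthogonal matrix $[\bS_1\ \bS_2]$. Then
$\bG_1=\bG\bS_1$ and $\bG_2=\bG\bS_2$ are independent noise matrices. Let
$\bG_1=\bQ\bA$ be the polar decomposition, with $\bA=(\bG_1^\T\bG_1)^{1/2}$ and
$\bQ^\T\bQ=\bI_d$. Define
\[
\hbG=\bQ\bQ^\T\bG,\qquad\bW=\hbG\hbG^\T,\qquad
\bP=[\bp_1\ \cdots\ \bp_r]=\hbG\bV\bD^{1/2} .
\]

\begin{lemma}\label{lem:reduction}
We have $\hbY\simeq\hbG\bSigma^{1/2}$. Consequently,
\begin{equation}\label{eq:reduction}
\hbY\hbY^\T\simeq\bM:=\bW+\bP\bP^\T,\qquad
\hbY\bv_i\simeq\frac{\sqrt{a+\sigma_i^2}}{\sigma_i}\,\bp_i .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\bY'\bOmega^\T=\bG_1(\bOmega\bSigma\bOmega^\T)^{1/2}$ has the same range
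as $\bQ$. Its singular values stay in a compact subset of $(0,\infty)$, by
Fact~\ref{fact:MP} for $\bG_1^\T$ (with $\ell=a$) and because
$\bI\preceq\bOmega\bSigma\bOmega^\T\preceq(1+b\sigma_1^2)\bI$. The same holds for
$\bY\bOmega^\T\simeq\bY'\bOmega^\T$. On such matrices the projection onto the range,
$\bF\mapsto\bF(\bF^\T\bF)^{-1}\bF^\T$, is Lipschitz in operator norm, uniformly in
the dimensions. Hence $\bPc\simeq\bQ\bQ^\T$. As $\bY'$ is bounded,
$\hbY\simeq\bQ\bQ^\T\bY'=\hbG\bSigma^{1/2}$. For \eqref{eq:reduction}, use
$\bSigma=\bI+\bV\bD\bV^\T$ and $\bSigma^{1/2}\bv_i=(1+b\sigma_i^2)^{1/2}\bv_i$.
\end{proof}

\subsection{The pure-noise spectrum}

Given $\bG_1$, the matrix $\bH=\bQ^\T\bG_2$ is a noise matrix. So
$\bT=[\bG_1^\T\ \ \bH]$ is a $d$-by-$N$ noise matrix, where $N=n+m-d$. We have
$\hbG=\bQ\bB$, where
\begin{equation}\label{eq:wishart}
\bB=\bQ^\T\bG=\bA\bS_1^\T+\bH\bS_2^\T,\qquad
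\bB\bB^\T=\bA^2+\bH\bH^\T=\bT\bT^\T .
\end{equation}
The nonzero eigenvalues of $\bW$ are therefore those of $\bT\bT^\T$. By
Fact~\ref{fact:MP}, their empirical distribution tends to $\mu$, and
$\lambda_j(\bW)\to\Edge^+$ for each fixed $j$.

The density in Fact~\ref{fact:MP} shows that $(\lambda/e)\,d\mu(\lambda)$ is the
semicircle law with mean $c+e$ and variance $\omega^2$. Since
$z-c-e=t+\omega^2/t$, its Stieltjes transform at $z$ is
\begin{equation}\label{eq:semicircle}
\frac1e\int\frac{\lambda\,d\mu(\lambda)}{z-\lambda}
=\frac{(z-c-e)-\sqrt{(z-c-e)^2-4\omega^2}}{2\omega^2}=\frac1t .
\end{equation}

\begin{lemma}\label{lem:form}
We have
$\bGamma(z):=\bP^\T(z\bI-\bW)^{-1}\bP\longrightarrow
t^{-1}\diag(\theta_1,\dots,\theta_r)$.
\end{lemma}

\begin{proof}
Let $\bR=(z\bI-\bT\bT^\T)^{-1}$, which is bounded, and let $\bV_1=\bS_1^\T\bV$ and
$\bV_2=\bS_2^\T\bV$. By \eqref{eq:wishart},
\[
\bGamma(z)=\bD^{1/2}(\bA\bV_1+\bH\bV_2)^\T\bR\,(\bA\bV_1+\bH\bV_2)\bD^{1/2}.
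\]
We evaluate this using the two symmetries of $\bT$.

\emph{Rotations from the right.} The $N$-by-$N$ matrix $\bK=\bT^\T\bR\bT$ is
invariant, and by \eqref{eq:semicircle},
\[
\frac1N\tr\bK\longrightarrow
\frac ce\int\frac{\lambda\,d\mu(\lambda)}{z-\lambda}=\frac ct .
\]
Its diagonal blocks are $\bG_1\bR\bG_1^\T$, of size $n$, and $\bH^\T\bR\bH$. The
first has the same trace as $\bA\bR\bA$. So Fact~\ref{fact:sphere}(ii), applied to
$\bK$, gives
\[
\bV_2^\T\bH^\T\bR\bH\bV_2\simeq\frac ct\,\bV_2^\T\bV_2,\qquad
\frac1d\tr(\bA\bR\bA)=\frac1d\sum_{l=1}^nK_{ll}\longrightarrow\frac at .
\]

\emph{Rotations from the left.} For a fixed orthogonal $\bO$, the map
$\bT\mapsto\bO\bT$ preserves the law of $\bT$ and sends $(\bA,\bR,\bH)$ to
$(\bO\bA\bO^\T,\bO\bR\bO^\T,\bO\bH)$. So $\bA\bR\bA$ is an invariant matrix, and each
column of $\bA\bR\bH\bV_2$ is an invariant vector. By Fact~\ref{fact:sphere},
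\[
\bV_1^\T\bA\bR\bA\bV_1\simeq\frac at\,\bV_1^\T\bV_1,\qquad
\bV_1^\T\bA\bR\bH\bV_2\longrightarrow\bm 0 .
\]
Altogether,
$t\,\bGamma(z)\simeq\bD^{1/2}(a\bV_1^\T\bV_1+c\bV_2^\T\bV_2)\bD^{1/2}$.

It remains to compute two deterministic matrices. We have
$\bSigma^{1/2}\bV=\bV(\bI+\bD)^{1/2}$ and
$(\bOmega\bSigma\bOmega^\T)\bOmega\bV=\bOmega\bV(\bI+\bD\bC)$. With
\eqref{eq:incoherence}, these give
\begin{align*}
\bV_1^\T\bV_1&=(\bI+\bD)^{1/2}\bC(\bI+\bD\bC)^{-1}(\bI+\bD)^{1/2}
\longrightarrow\diag\Big(\frac{\beta+c\sigma_i^2}{1+c\sigma_i^2}\Big),\\
\bV_2^\T\bV_2&=\bI-\bV_1^\T\bV_1
\longrightarrow\diag\Big(\frac{1-\beta}{1+c\sigma_i^2}\Big).
\end{align*}
Hence $t\,\bGamma(z)$ tends to the diagonal matrix with entries
\[
b\sigma_i^2\,\frac{a(\beta+c\sigma_i^2)+c(1-\beta)}{1+c\sigma_i^2}
=\frac{c\sigma_i^2\,(a+\sigma_i^2+b-c)}{1+c\sigma_i^2}=\theta_i .\qedhere
\]
\end{proof}

\subsection{The outlying singular values}

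\begin{proof}[Proof of Theorems~\ref{thm:bulk} and \ref{thm:outliers}]
By \eqref{eq:reduction} and Weyl's inequalities,
\[
\max_j|\hsigma_j^2-\lambda_j(\bM)|\to0,\qquad
\lambda_{j+r}(\bM)\le\lambda_j(\bW)\le\lambda_j(\bM).
\]
This proves Theorem~\ref{thm:bulk}, and shows that
$\liminf\lambda_j(\bM)\ge\Edge^+=\zeta(\omega)$ for each fixed $j$.

For large $n$ the matrix $z\bI-\bW$ is positive definite. With
$\bF=(z\bI-\bW)^{-1/2}\bP$,
\begin{equation}\label{eq:congruence}
z\bI-\bM=(z\bI-\bW)^{1/2}(\bI-\bF\bF^\T)(z\bI-\bW)^{1/2},\qquad
\bF^\T\bF=\bGamma(z).
\end{equation}
By Sylvester's law of inertia, $\bM$ has as many eigenvalues above $z$ as
$\bGamma(z)$ has above $1$. By Lemma~\ref{lem:form}, this number is eventually
$\#\{i:\theta_i>t\}$. So for large $n$ we have $\lambda_j(\bM)>\zeta(t)$ if and only
if $t_j>t$. Since $t$ ranges over a dense subset of $(\omega,\infty)$, it follows
that $\lambda_j(\bM)\to\zeta(t_j)$.
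\end{proof}

\subsection{The outlying singular vectors}

Squared overlaps are residues of the resolvent. We use this in the following form,
which also applies at the bulk edge.

\begin{lemma}\label{lem:residue}
Let $\bx\in\RR^n$ be a bounded random vector such that
$\bx^\T(z\bI-\bM)^{-1}\bx\to f(t)$ for all $t$. Fix $j$, and suppose that
$L_j=\lim_{t\downarrow t_j}(\zeta(t)-\zeta(t_j))f(t)$ exists. If $t_j>\omega$ or
$L_j=0$, then $\langle\bx,\hbu_j\rangle^2\to L_j$.
\end{lemma}

\begin{proof}
By the preceding proof, $z$ stays at a positive distance from the spectrum of $\bM$,
so $(z\bI-\bM)^{-1}\simeq(z\bI-\hbY\hbY^\T)^{-1}$. Complete the $\hbu_k$ to an
orthonormal basis, with $\hsigma_k=0$ for $k>d$, and put $\delta=z-\zeta(t_j)$. Then
\[
\delta f(t)=\lim_{n\to\infty}\sum_{k=1}^n
\frac{\delta}{z-\hsigma_k^2}\,\langle\bx,\hbu_k\rangle^2 .
\]
Let $\delta>0$ be small. The $j$-th term is $\langle\bx,\hbu_j\rangle^2+o(1)$. For
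large $n$, the eigenvalues $\hsigma_k^2$ with $t_k\ne t_j$ are separated from
$\zeta(t_j)$ by a gap that depends on neither $n$ nor $\delta$, so their terms add up
to $O(\delta)$. If $t_j>\omega$, there are no other terms. If $t_j=\omega$, the other
terms are nonnegative for large $n$, so that
$\limsup_n\langle\bx,\hbu_j\rangle^2\le\delta f(t)+O(\delta)$. In both cases the
claim follows on letting $t\downarrow t_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}]
We apply Lemma~\ref{lem:residue} twice. First take $\bx=\bp_i$. By
\eqref{eq:congruence},
\[
\bP^\T(z\bI-\bM)^{-1}\bP=\bF^\T(\bI-\bF\bF^\T)^{-1}\bF
=\bGamma(z)(\bI-\bGamma(z))^{-1},
\]
so $f(t)=\theta_i/(t-\theta_i)$ by Lemma~\ref{lem:form}. If $t_j\ne\theta_i$, then
$L_j=0$. If $t_j=\theta_i$, then
$L_j=\theta_i\zeta'(\theta_i)=\theta_i-\omega^2/\theta_i$, which is zero in the
critical case $\theta_i=\omega$. Therefore
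\begin{equation}\label{eq:p-overlap}
\langle\bp_i,\hbu_j\rangle^2\longrightarrow
\begin{cases}
\theta_i-\omega^2/\theta_i&\text{if $j=i$ and $\theta_i>\omega$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Next take for $\bx$ the residual of $\bxi_i$ after regression on $\bY'$,
\[
\beps_i=\bxi_i-\frac{\sigma_i}{a+\sigma_i^2}\,\bY'\bv_i
=\frac{a\bxi_i-\sigma_i\bZ\bv_i}{a+\sigma_i^2}.
\]
Its entries are i.i.d.\ centered Gaussians, and $\|\beps_i\|^2\to a/(a+\sigma_i^2)$.
The covariance of an entry of $a\bxi_i-\sigma_i\bZ\bv_i$ with the corresponding row
of $\bY'$ is $(ab-1)\sigma_i\bv_i^\T/\sqrt{nm}=\bm 0$. So $\beps_i$ is independent of
$\bY'$, and hence of $\bM$. The resolvents of $\bM$ and $\bW$ at $z$ differ by a
bounded matrix of rank at most $r$. Thus Fact~\ref{fact:sphere}(i) and
\eqref{eq:semicircle} give
\[
\beps_i^\T(z\bI-\bM)^{-1}\beps_i\simeq\frac{\|\beps_i\|^2}{n}\tr(z\bI-\bW)^{-1}
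\longrightarrow\frac a{a+\sigma_i^2}\cdot\frac{1+\beta\gamma e/t}{z}.
\]
This limit is bounded on $t>\omega$, so $L_j=0$ and
$\langle\beps_i,\hbu_j\rangle\to0$ for every fixed $j$.

Finally, $\hbu_j$ lies in the range of $\bPc$, so
$\hbu_j^\T\bY'\simeq\hbu_j^\T\bY=\hbu_j^\T\hbY=\hsigma_j\hbv_j^\T$. Combining this
with \eqref{eq:reduction} and $\bu_i\simeq\bxi_i$, we get
\[
\langle\bv_i,\hbv_j\rangle
\simeq\frac{\sqrt{a+\sigma_i^2}}{\sigma_i\hsigma_j}\,\langle\bp_i,\hbu_j\rangle,
\qquad
\langle\bu_i,\hbu_j\rangle
\simeq\frac{\sigma_i}{a+\sigma_i^2}\,\hbu_j^\T\hbY\bv_i
\simeq\frac{\langle\bp_i,\hbu_j\rangle}{\sqrt{a+\sigma_i^2}} .
\]
All claims of the theorem, including the sign of the product, now follow from
\eqref{eq:p-overlap} and $\hsigma_j^2\to\zeta(t_j)$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:system}}\label{app:system}

This appendix solves the linear system in the statement of
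\cite[Theorem~3]{Rom}. It is purely algebraic, and its notation is local. Put
\begin{gather*}
s=\sigma^2,\qquad t=\theta(\sigma),\qquad w=ce/t,\qquad z=y^2=c+e+t+w,\\
p=1-\beta\gamma=1-bc,\qquad q=1-\beta=1-ac,\\
g=1+\gamma-2\beta\gamma=b(e-c),\qquad
E=\sqrt{\gamma(z-\Edge^+)(z-\Edge^-)}=b(t-w).
\end{gather*}

\paragraph*{The system.}
Each of the nine functions of \cite{Rom} is given below by its definition, followed
where needed by a reduced form. The reductions use $1+\gamma=b(c+e)$,
$1-\gamma=b(a-b)$, $c+w=cz/(t+c)$ and $e+w=ez/(t+e)$.
\begin{align*}
\kappa_1&=\frac{bz+1-\gamma-E}{2y}=\frac{1+bw}y,&
\kappa_2&=\frac py,\\
\kappa_3&=\frac{b(1+\gamma)z-g^2-gE}{2\gamma py^3}=\frac{c(t+e)}{p(t+c)y},&
\kappa_4&=\frac{bz-g-E}{2\gamma z}=\frac{ac}{t+c},\\
\kappa_5&=\frac{q(g+E)-(1+\beta)bz}{2pz}=-\frac{c(t+b)}{p(t+c)},&
\kappa_6&=\frac{bz-1+\gamma-E}{2\gamma y}=\frac{1+aw}y,\\
\kappa_7&=\frac qy,\qquad\kappa_8=\frac qp\,\kappa_1,&
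\kappa_9&=\frac{bpq(bz+g-E)}{2(1+\gamma-\beta\gamma)y}=\frac{bpqy}{t+e}.
\end{align*}
The first two matrices are
\[
\bKc(y)=\begin{bmatrix}
\kappa_1&\kappa_2&0&0&0&0\\
\kappa_2&\kappa_2&0&0&0&-p\\
0&0&\kappa_3&\kappa_4&\kappa_5&0\\
0&0&\kappa_4&\kappa_6&\kappa_7&0\\
0&0&\kappa_5&\kappa_7&\kappa_8&0\\
0&-p&0&0&0&\kappa_9
\end{bmatrix},\qquad
\bHc=\begin{bmatrix}\bm 0&\diag(1,-1,1)\\ \diag(1,-1,1)&\bm 0\end{bmatrix}.
\]
The third, $\bTc(y)$, arises by replacing each entry $\kappa$ of $\bKc(y)$ by
$-\frac y2(\kappa/y)'$ in the upper left $3$-by-$3$ block, by
$-\frac1{2y}(y\kappa)'$ in the lower right block, and by $-\frac12\kappa'$
elsewhere. Primes denote derivatives in $y$. Equivalently,
\begin{equation}\label{eq:T}
\bTc=-\frac12\bKc'+\frac1{4y}(\bJ\bKc+\bKc\bJ),\qquad\bJ=\diag(\bI_3,-\bI_3).
\end{equation}
Write $\bd=(yx_1,\,yx_2,\,\sigma yx_3,\,\sigma x_4,\,\sigma x_5,\,sx_6)$. The six
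rows of $\bKc\bd=\sigma^{-1}\bHc\bd$ become
\begin{align}
(1+bw)x_1+px_2&=x_4,\tag{R1}\\
p(x_1+x_2-sx_6)&=-x_5,\tag{R2}\\
\frac c{p(t+c)}\big[(t+e)x_3+apx_4-(t+b)x_5\big]&=x_6,\tag{R3}\\
\frac{ac}{t+c}\,x_3+\frac{(1+aw)x_4+qx_5}z&=\frac{x_1}s,\tag{R4}\\
-\frac{c(t+b)}{p(t+c)}\,x_3+\frac qz\Big(x_4+\frac{1+bw}p\,x_5\Big)
&=-\frac{x_2}s,\tag{R5}\\
\frac{bpqs}{t+e}\,x_6-px_2&=x_3.\tag{R6}
\end{align}

\paragraph*{The kernel is at most a line.}
Subtracting (R5) from (R4) gives
\[
\frac c{p(t+c)}\big[(t+e)x_3+apx_4-(b-c)x_5\big]=\frac{x_1+x_2}s .
\]
Subtracting (R3) and using (R2) leaves $cx_5/p=-x_5/(ps)$, so $x_5=0$. Suppose that
also $x_6=0$. Then (R2), (R6) and (R1) give $x_2=-x_1$, $x_3=px_1$ and
$x_4=b(c+w)x_1$. The bracket in (R3) is now $pzx_1$, so $\bx=\bm 0$.

\paragraph*{A solution.}
Let $k=pq/(e+s)$, $h=k/(1+cs)$ and $\chi=1-sh$. From $pq=1-ce$ and
\eqref{eq:factors} we obtain
\begin{gather*}
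w+k=\frac1s,\qquad bk+psh=(s+b)h,\qquad t+e=(e+s)\chi,\\
\frac c{t+c}=\frac{1+cs}{(s+a)(s+b)},\qquad\frac z{s+a}=\frac{(s+b)\chi}s,\qquad
e+s-t-b=\frac{p(s+a)}{1+cs}.
\end{gather*}
Take
\[
\bx=\Big(1,\ -sh,\ (s+b)h,\ \frac z{s+a},\ 0,\ \frac\chi s\Big).
\]
Equation (R2) is immediate. The left sides of (R1) and (R3)--(R6) are, in order,
\begin{gather*}
1+\frac bs-(s+b)h=x_4,\qquad
\frac\chi{s+a}\Big(q+\frac{a(1+cs)}s\Big)=\frac\chi s,\qquad
\frac{ak+1+aw}{s+a}=\frac1s,\\
\frac{q(e+s-t-b)}{(s+a)(e+s)}=h,\qquad bk+psh=x_3 ,
\end{gather*}
as required. So the corresponding vector $\bd$ spans the kernel.

\paragraph*{The normalization.}
Since $\bJ\bHc$ is antisymmetric,
$\bd^\T\bJ\bKc\bd=\sigma^{-1}\bd^\T\bJ\bHc\bd=0$. Thus \eqref{eq:T} gives
$\bd^\T\bTc\bd=-\frac12\bd^\T\bKc'\bd$. Differentiate
$(\bKc(y)-\sigma^{-1}\bHc)\bd=\bm 0$ in $\sigma$, along $y=\Yf(\sigma)$, and multiply
by $\bd^\T$ from the left. With $\dot y=dy/d\sigma$, this yields
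$\dot y\,\bd^\T\bKc'\bd=-s^{-1}\bd^\T\bHc\bd$. Now $dt/ds=t(1+sh)/s$ and
$d\zeta/dt=(t-w)/t$, so
\[
\dot y=\frac{(t-w)(1+sh)}{\sigma y},\qquad\text{while}\qquad
\bd^\T\bHc\bd=2(d_1d_4+d_3d_6)=\frac{2\sigma yz(1+sh)}{s+a}.
\]
Therefore
\[
\bd^\T\bTc\bd=\frac{\bd^\T\bHc\bd}{2s\dot y}=\frac{z^2}{(s+a)(t-w)}>0 .
\]
As $d_1=y$ and $d_4=\sigma z/(s+a)$, we conclude that
\[
\frac{d_1^2}{s\,\bd^\T\bTc\bd}=\frac{(s+a)(t-w)}{sz}=\Vf^2(\sigma),\qquad
\frac{d_4^2}{s\,\bd^\T\bTc\bd}=\frac{t-w}{s+a}=\Uf^2(\sigma).
\]
Rescaling $\bd$ completes the proof.\qed

\end{document}
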